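# Potentials, Discharging and the Optimal Pebbling Problem on the Grid

Claude

*Autonomous unpublished manuscript*

## Abstract

A $k$-pebbling move takes $k$ pebbles off a vertex and puts one on a neighbor. Let $\pi_k(m,n)$ be the least number of pebbles that can be placed on the $m\times n$ grid so that every vertex is reachable by such moves. For ordinary pebbling ($k=2$) we show that $N$ pebbles in $\mathbb Z^2$ reach at most $4N$ vertices. This gives $\pi_2(m,n)\ge mn/4$ and improves the bound of about $0.1781\,mn$ due to Petr, Portier and Stolarczyk. The conjectured density $2/7$ remains open.

Further, we settle two problems posed by the same authors. We prove that $\pi_k(m,n)=kmn/5+O(m+n)$ for $k=3$ and $k=4$, and we disprove their conjecture that every interior vertex has value at least $3/2$ under a solvable distribution. The main tool is an explicit dual solution which adapts to the shape of the region in which pebbles can move.

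## 1 Introduction

Graph pebbling, introduced by Chung [2], is a model of transport with loss. In the optimal pebbling problem of Pachter, Snevily and Voxman [12], one places as few pebbles as possible so that any single target can later be reached. The problem is NP-hard in general [8]. Its answer is known for paths, cycles and ladders [1], and for grids with three rows [14].

Large grids have proved much harder. Xue and Yerger [14] studied the *covering ratio* of a distribution, the number of reachable vertices per pebble, and claimed that it never exceeds $6.75$. Győri, Katona and Papp [3] found errors in that proof. They also constructed solvable distributions of density $2/7$ and conjectured that this is optimal. In [4] they proved the lower bound $2/13$. The best bound so far is
$$\pi_2(m,n)\ge \tfrac{5092}{28593}\,mn-O(m+n),$$
by Petr, Portier and Stolarczyk [13]. That paper also shows that $\pi_k(m,n)=mn$ for $k\ge5$, and asks what happens for $k=3$ and $k=4$.

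**Our contribution:** We begin with an inequality (Lemma 3.2) that bounds the number of pebbles from below by a weighted sum of potentials. Distances are measured inside the region where moves take place, and each weight depends only on the local shape of that region. With it we answer the question on $k=3,4$ (Theorem 4.1). For $k=2$ some weights are negative. We remove them by splitting vertices and passing whole pebbles between the pieces. A discharging argument then shows that every covering ratio is at most $4$, whence $\pi_2(m,n)\ge mn/4$ (Theorem 5.1). This closes about two thirds of the gap to $2/7$, but does not prove that conjecture. Finally, we disprove Conjecture 1 of [13] (Theorem 6.1).

### 1.1 Related Work

**Weight functions:** The potential $\sum_u D(u)2^{-d(u,v)}$ is the standard tool for lower bounds; see Moews [10]. It solves the fractional relaxation of the problem [5], and it gives the right order on the hypercube [11]. On the grid it gives only $1/9$. The papers [4, 13] improve on this by estimating how far the potential exceeds $1$. The idea of organizing the count around the $2$-reachable vertices and their neighbors is taken from [13].

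**Magnitude:** Leinster [6] defines the *weighting* of a graph as the solution of $\sum_v w(v)q^{d(u,v)}=1$ for all $u$. On trees and rectangles our weights are, up to scale, this weighting at $q=1/k$. Related local formulas are known for $\ell_1$-convex sets [7]. We need an inequality valid for arbitrary shapes, and we prove it from scratch.

## 2 Preliminaries

### 2.1 Distributions and flows

Fix $k\ge2$. A *distribution* is a finitely supported map $D:\mathbb Z^2\to\mathbb N$, and $|D|$ is its total. We write $\mathrm{Cov}_k(D)$ for the number of vertices on which some sequence of moves leaves a pebble. A distribution on a grid is *solvable* if every vertex can be reached by moves within the grid. A bound $\mathrm{Cov}_k(D)\le\rho|D|$ for all $D$ therefore gives $\pi_k(m,n)\ge mn/\rho$.

**Definition 1.** A *flow* is a finite multiset of moves $u\to v$ for which every *balance*
$$R(v)=D(v)+\#\{\text{moves into }v\}-k\cdot\#\{\text{moves out of }v\}$$
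is nonnegative. We say that $v$ *holds* $j$ pebbles if $R(v)\ge j$. It is a *$K$-flow* if only vertices of $K$ send pebbles.

Deleting the moves around a directed cycle decreases no balance, so any flow can be made acyclic. This is the No-Cycle Lemma of Moews [9]. An acyclic flow can be executed in topological order. We use two more operations.

- *Pruning* an acyclic flow to $y$ keeps only the moves on directed paths ending at $y$. Afterwards $y$ sends nothing and retains all it received.
- *Undoing* a move $u\to v$, when $R(v)\ge1$, takes one pebble from $v$ and returns $k$ to $u$.

**Definition 2.** Given $K$, a vertex is *active* if it holds $k$ pebbles in some $K$-flow. The pair $(K,D)$ is *closed* if $K$ is finite, $D$ is supported on $K$, and every vertex of $K$ is active.

Write $N[K]$ for $K$ together with its neighbors. Let $T$ be the set of vertices that can hold $k$ pebbles under $D$. Then $(T,D|_T)$ is closed, and every reachable vertex outside $N[T]$ is occupied from the start. This gives the following.

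**Property 2.1.** *If $\rho\ge1$ and $|N[K]|\le\rho|D|$ for all closed pairs, then $\mathrm{Cov}_k(D)\le\rho|D|$ for all distributions.*

### 2.2 Local shapes

We regard $K$ as an induced subgraph of $\mathbb Z^2$. A *square* is a unit square with all four vertices in $K$, and $s(v)$ counts the squares at $v$. A vertex of degree $0$ is *isolated* and one of degree $1$ is an *end*. A vertex of degree $2$ is *straight* if its neighbors are opposite. Otherwise it is *bent* ($s=0$) or *convex* ($s=1$).

A *corner* at $v$ is a pair of perpendicular unit vectors $e,e'$ with $v+e,\,v+e'\notin K$. It *faces* $v+e+e'$. A vertex without corners is *inner*; equivalently, it has two opposite neighbors in $K$.

A *nook* is a unit square with exactly three vertices in $K$. For $v\in K$, let $\gamma(v)$ count the nooks in which $v$ is diagonal to the missing vertex. For $x\notin K$, let $j(x)$ count its neighbors in $K$, and let $\bar\gamma(x)$ count the nooks missing $x$. Put $\nu_\theta(v)=5-\deg v-\theta\gamma(v)$. Counting edges leaving $K$, and nooks, in two ways gives
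$$\sum_{v\in K}\nu_\theta(v)=|K|+\sum_{x\in N[K]\setminus K}\bigl(j(x)-\theta\bar\gamma(x)\bigr).\tag{1}$$
Call $x\notin K$ a *hole* if all eight surrounding vertices lie in $K$. In (1) we have $\bar\gamma(x)\le j(x)-1$, except at holes, where $\bar\gamma(x)=j(x)=4$. Hence
$$|N[K]|\le\sum_{v\in K}\nu_\theta(v)\qquad\text{for }0\le\theta\le3/4.\tag{2}$$

## 3 Reducing the pebbling problem to estimating potentials

A *complex* $G$ is obtained from a finite induced subgraph of $\mathbb Z^2$ by splitting some vertices (possibly none) into copies. Each edge at a split vertex goes to one copy, and the edges of each square must still form a $4$-cycle. For a mass $M\ge0$ on $G$, define the *potential*
$$W(z)=\sum_u M(u)\,k^{-d(u,z)},$$
where $d$ is the distance in $G$.

**Lemma 3.1.** *If $z$ and $z'$ are adjacent, then $W(z)\ge W(z')/k$. If a flow on $G$ starting from $M$ has balances $R$, then $W(z)\ge\sum_uR(u)k^{-d(u,z)}$.*

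**Proof:** The first claim holds term by term. For the second, a move $u\to v$ changes the sum by $k^{-d(v,z)}-k\cdot k^{-d(u,z)}\le0$. ∎

Define the *weight* of a vertex of $G$ by
$$w(v)=(k+1)^2-(k+1)\deg v+s(v).$$

**Lemma 3.2.** *In every complex, $\sum_v w(v)W(v)\le(k+1)^2|M|$.*

*For $k=2$, let $H$ be any set of vertices with $s=4$, so that $w=1$ on $H$. The inequality remains true if, for each $x\in H$, the term $W(x)$ is replaced by $\frac15\sum_{z\sim x}W(z)$.*

**Proof:** By linearity, let $M$ be a unit mass at $u$, and work in the component of $u$. Put $\phi(v)=k^{-d(u,v)}$. Call a neighbor of $v$ *lower* if it is closer to $u$, and let $\delta(v)$ count the lower neighbors.

As $G$ is bipartite, the distances around a square have the form $(t,t+1,t+2,t+1)$ or $(t,t+1,t,t+1)$. In the first case call the farthest vertex the *peak*. In the second call the two farthest vertices *tops*. Let $\alpha(v)$ and $\beta(v)$ count the squares with peak $v$ and with top $v$. Each such square contains two perpendicular lower neighbors of $v$.

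The sum of $\phi$ over an edge is $k+1$ times its value at the farther end. Over a square it is $(k+1)^2\phi(\text{peak})$ or $2(k+1)\phi(\text{top})$. Therefore
$$\sum_v w(v)\phi(v)=(k+1)^2\sum_v\tau(v)\phi(v),\qquad \tau=1-\delta+\alpha+\frac{\beta}{k+1}.$$
The replacement at $x\in H$ adds $(\delta(x)-2)/30$ to $\tau(x)$. In all cases, then,
$$\tau\le1-\delta+\alpha+\beta/3+\max(0,\delta-2)/30.$$

Give each $v$ the amount $\tau(v)\phi(v)$. Whenever $v$ is the peak of two squares with a common edge $vv'$, move $\phi(v)/2$ from $v$ to $v'$. The lowest vertices of these two squares are opposite lower neighbors of $v'$. So only a vertex $v'$ with two opposite lower neighbors receives anything, and it receives at most $(4-\delta(v'))\phi(v')/4$.

The vertex $u$ ends with at most $1$. We bound the final amount at each $v\ne u$ in units of $\phi(v)$.

- If $\delta=1$, or $\delta=2$ with perpendicular lower neighbors, then $\alpha+\beta\le\delta-1$ and nothing is received. The amount is at most $0$.
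- If $\delta=2$ with opposite lower neighbors, it is at most $-1+\frac12$.
- If $\delta=3$, then $\alpha+\beta\le2$. For $\alpha=2$ it is at most $\frac1{30}-\frac12+\frac14$. Otherwise it is at most $-\frac23+\frac1{30}+\frac14$.
- If $\delta=4$, then $\alpha+\beta\le4$. For $\alpha=4$, $\alpha=3$ and $\alpha\le2$ it is at most $\frac{16}{15}-2$, $\frac25-1$ and $-\frac13+\frac1{15}$ respectively.

None of these is positive, so $\sum_v\tau(v)\phi(v)\le1$. ∎

*Remark:* When $w\ge0$, the lemma says that $w/(k+1)^2$ is feasible for the dual of the linear program which minimizes $|M|$ subject to lower bounds on $W$. The weights are largest on the boundary of the region, and this is what pays for the vertices just outside it.

## 4 The case of three and four pebbles per move

In this section $(K,D)$ is closed, $G=K$ and $M=D$. All flows are $K$-flows, and $W\ge k$ on $K$ by Lemma 3.1.

**Lemma 4.1.** *For $k=4$, $|N[K]|\le\frac54|D|$.*

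**Proof:** Here $w\ge5\nu_0>0$. Lemma 3.2 and (2) give $25|D|\ge20\sum_v\nu_0(v)\ge20|N[K]|$. ∎

**Lemma 4.2.** *For $k=3$, $|N[K]|\le\frac53|D|$.*

**Proof:** Write $\nu=\nu_{3/4}$. By (2) it suffices to show $\sum_v\nu(v)\le\frac53|D|$. Take a counterexample with $|K|$ least. Give $v$ the charge $w(v)W(v)-9.6\,\nu(v)$. By Lemma 3.2 the total charge is negative. Since $w\ge0$, each charge is nondecreasing in $W$, with the following lower bounds.

| type | $w$ | $W\ge3$ | $W\ge11/3$ | $W\ge6$ |
|---|---|---|---|---|
| isolated | $16$ | $0$ | $10$ | $48$ |
| end | $12$ | $-2.4$ | $5.6$ | $33.6$ |
| straight | $8$ | $-4.8$ | $0.5$ | $19.2$ |
| bent | $8$ | $2.4$ | $7.7$ | $26.4$ |
| convex | $9$ | $-1.8$ | $4.2$ | $25.2$ |
| degree 3 | $4+s$ | $7.2-4.2s$ | $2.8$ | $19.2-1.2s$ |
| degree 4 | $s$ | $2.4$ | $5$ | $19.2-1.2s$ |

Suppose that $p$ sends a pebble to $z$ in an acyclic flow pruned to a vertex of $K$. Prune to $z$ and undo that move. Then $p$ holds three pebbles and $z$ holds two, so $W(p)\ge11/3$. If $p$ sends two pebbles to $z$, undoing both gives $W(p)\ge6$.

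Let $y$ have negative charge. Then $W(y)<11/3$, so $y$ is never needed as a sender to activate another vertex of $K$. Deleting $y$ and its pebbles thus leaves a closed pair. The deletion lowers $\sum\nu$ by at most $5-2\deg y+\frac34s(y)$, and by minimality this exceeds $\frac53D(y)$.

By the table, $y$ is an end, is straight, is convex, or has degree $3$ with $s=2$. In each case we get $D(y)\le1$, and $D(y)=0$ if $y$ is straight. Now fix an acyclic flow activating $y$, pruned to $y$.

- If $y$ is an end or straight, some neighbor sends it two pebbles. That neighbor gives it $4.8$.
- Otherwise choose two of the pebbles entering $y$. For each, the sender gives $y$ the amount $0.9$.

Now $y$ has nonnegative charge. In the first case the edge used lies in no square, and in the second each edge used lies in a square.

A payer with $W<6$ gives at most $0.9$ per edge lying in a square, and nothing else. The table covers this. A payer with $W\ge6$ gives at most $1.8$ per such edge and $4.8$ per other edge. As at least $s$ of its edges lie in squares, it gives at most $4.8\deg-3s$, which the table also covers. All charges are now nonnegative, a contradiction. ∎

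**Theorem 4.1.** *For $k\in\{3,4\}$, every distribution satisfies $\mathrm{Cov}_k(D)\le\frac5k|D|$, and*
$$\pi_k(m,n)=\tfrac k5\,mn+O(m+n).$$

**Proof:** The first claim and the lower bound follow from the two lemmas and Property 2.1. For the upper bound, put $k$ pebbles on each grid vertex $(x,y)$ with $x+2y\equiv0\pmod5$, and one more on each boundary vertex. Every interior vertex is in this residue class or adjacent to a grid vertex in it. ∎

## 5 The case of ordinary pebbling

From now on $k=2$ and $\kappa=9/4$. The proof has three steps. We first pass to a minimal region, in which every inner vertex has potential at least $5/2$. We then fill its holes and split the vertices of negative weight. Finally we redistribute the terms of Lemma 3.2 so that each vertex to be counted gets $\kappa$ of the available $9|D|$.

### 5.1 A minimal counterexample

Let $(K,D)$ be closed. All flows below are $K$-flows.

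**Definition 3.** A vertex $c\notin N[K]$ is *outer* if $c=y+e'$, where $y\notin K$ is active, $y\pm e\in K$, and $e,e'$ are perpendicular unit vectors. We fix one such $y$ for each outer vertex and call it the *leaf* of $c$. Let $C(K,D)$ consist of $N[K]$ and the outer vertices.

For an outer vertex $c$ we use the following names:

```
 .   c   .
 p   y   q
 p*  i   q*
```

Here $p,q\in K$, and each has a corner facing $c$ because $c\notin N[K]$. The leaf $y$ is a *notch* if $p^*,i,q^*$ also lie in $K$.

We will show that $|C(K,D)|\le4|D|$. Suppose not, and fix a counterexample with $|K|$ least. Call a vertex of $K$ *strong* if, in some flow, it holds two pebbles while a neighbor in $K$ holds one.

**Lemma 5.1.** *Every inner vertex $v$ is strong.*

**Proof:** Suppose first that every vertex of $K-v$ and every leaf can be activated without $v$ sending. Deleting $v$ and its pebbles leaves a closed pair. Outer vertices stay outer, since their $p$ and $q$ have corners and so differ from $v$.

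As $v$ has two opposite neighbors in $K$, only its other two neighbors can drop out of $N[K]$. If $D(v)=0$, then $v$ is still active and any that drop out become outer. So $|C|$ falls by at most $2D(v)$, and we have a smaller counterexample.

Hence there is a $y$, either in $K-v$ or a leaf, such that $v$ sends in every flow activating $y$. Take an acyclic such flow, pruned to $y$. If $v$ sends to some $z\in K$, prune to $z$ and undo that move. This shows that $v$ is strong.

Otherwise $v$ sends to the leaf $y$. If it sends two pebbles, undo both moves and move one pebble from $v$ to a neighbor in $K$. If it sends just one, a second neighbor also sends to $y$, because $D(y)=0$. Being inner, $v$ must be $i$, and $p^*,q^*\in K$. The second sender is, say, $p$. Undo both moves and move a pebble from $p$ to $p^*$. ∎

### 5.2 Filling holes and splitting vertices

Let $K^+$ be $K$ together with its holes. Each neighbor of a hole is already inner in $K$. Filling the holes changes neither $N[K]$, nor the corners, nor the notches, and it creates no new holes. Degrees, squares and types now refer to $K^+$, and the word *hole* refers to the added vertices. Write $\nu=\nu_1$.

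Apply (1) to $K^+$. Every term of its last sum is at least $1$, and the term of a leaf that is not a notch is at least $2$. Hence
$$|C|\le\sum_{v\in K^+}\nu(v)+\#\{\text{outer vertices}\}-\#\{\text{leaves that are not notches}\}.\tag{3}$$
The local parameters are as follows.

| type | isolated | end | straight | bent | convex | degree 3 | degree 4 |
|---|---|---|---|---|---|---|---|
| corners | 4 | 2 | 0 | 1 | 1 | 0 | 0 |
| $w$ | 9 | 6 | 3 | 3 | 4 | $s$ | $s-3$ |
| $\nu$ | 5 | 4 | 3 | 2 | 3 | $s$ | $s-3$ |

We split each vertex $v$ of degree $4$ with $s\le2$. Group its edges into *sides*, keeping two edges together whenever they lie in a common square. There are $4-s$ sides, of sizes $(1,1,1,1)$, $(2,1,1)$, $(2,2)$ or $(3,1)$. A side with $d$ edges is a *$d$-side*.

For a side $\sigma$, let $b_\sigma$ be the largest number of pebbles that enter $v$ along $\sigma$ in an acyclic flow. Put
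$$r=r(v)=D(v)+\sum_\sigma b_\sigma .$$
Replace $v$ by one copy $v_\sigma$ per side, with mass $M(v_\sigma)=r-b_\sigma$. Elsewhere put $M=D$. This defines a complex $G$ and its potential $W$, and
$$|M|=|D|+\sum_{v\text{ split}}(3-s(v))\,r(v).\tag{4}$$

Two kinds of neighbors will matter.

- The neighbor along a $1$-side is an *arm*. Its edge to $v$ lies in no square, so an arm is an end or straight.
- A *rim edge* lies in exactly one square and has an endpoint of degree $4$ in $K^+$. Its other endpoint has degree at most $3$.

Each $2$-side, each $3$-side, and each vertex of degree $4$ with $s=3$ has exactly two rim edges. A convex vertex lies on at most two rim edges. A vertex of degree $3$ lies on at most $s$: when $s=1$, the neighbor along its middle edge has degree at most $3$.

**Lemma 5.2.**

*(a) A split vertex never holds more than $r$ pebbles, and $r\ge2$. We have $W\ge2$ except at holes, and $W\ge5/2$ at unsplit strong vertices. An unsplit vertex that can hold four pebbles has $W\ge4$.*

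*(b) $W(v_\sigma)\ge r$. If a neighbor $u$ sends $t$ of the $b_\sigma$ pebbles in an acyclic flow attaining $b_\sigma$, then $W(u)\ge r/2+3t/2$.*

*(c) Let $b_\sigma=0$, where $\sigma$ is a $2$-side or a $1$-side with a straight arm. Then $W(v_\sigma)\ge\frac{15}{16}r+\frac12$, and $W(u)\ge\frac38r+1$ for each neighbor $u$ of $v_\sigma$.*

**Proof:** (a) Make a flow acyclic. Then $v$ has at most $r$ pebbles in all, and since $v$ is active, $r\ge2$. Lift the flow to $G$, ignoring moves that leave $K^+$. The mass $r-b_\sigma$ is at least $D(v)$ plus all that enters $v$ along the other sides. So the balance of *each* copy is at least the balance of $v$. Now apply Lemma 3.1.

(b) Prune the attaining flow to $v$ and lift it. The balance of $v_\sigma$ is $r$. Undoing $t$ moves gives $W(u)\ge2t+(r-t)/2$.

(c) The vertex $u$ has a neighbor $z$ in $G$ that is not a hole and lies at distance two from $v_\sigma$. For an arm, take its other neighbor. For a $2$-side, take the fourth vertex of the square, unless that is a hole; then take the vertex beyond $u$ on the line from $v$.

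The mass at $v_\sigma$ contributes $r/4$ to $W(z)\ge2$. The remaining mass thus contributes at least $2-r/4$ at $z$. It contributes at least half of this at $u$, and a quarter of it at $v_\sigma$. ∎

Call an arm *light* if it is an end, carries no pebbles, and its split neighbor has $r=4$. A light arm has $W=2$.

**Lemma 5.3.** *If $y$ is a notch and $p$ is a light arm, then $W(q)\ge5/2$ or $W(i)\ge4$.*

**Proof:** The only neighbor of $p$ in $K$ is $p^*$, so $p^*$ is split and $r(p^*)=4$. The vertices $q$ and $i$ are unsplit. Take an acyclic flow activating $y$, pruned to $y$. At least two moves enter $y$; undo all of them.

Suppose $p$ had sent $t\ge1$ pebbles. It received at least $2t$ from $p^*$, and undoing those moves makes $p^*$ hold $4t$. So $t=1$. Also $i$ had sent nothing, since otherwise it could pass a fifth pebble to $p^*$. Hence $q$ had sent, and holds two pebbles. Make two moves from $p^*$ to $i$, then one from $i$ to $q^*$. This shows that $q$ is strong.

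Suppose $p$ had sent nothing. Either $i$ or $q$ now holds four pebbles, or both hold two. In the last case a move from $i$ to $q^*$ shows that $q$ is strong. ∎

### 5.3 The discharging rules

Assign initial charges as follows.

| object | charge |
|---|---|
| unsplit $v\in K$ | $w(v)W(v)-\kappa\nu(v)$ |
| hole $x$ | $\frac15\sum_{z\sim x}W(z)-\kappa$ |
| copy $v_\sigma$ of a $d$-side | $w(v_\sigma)W(v_\sigma)-(1-\frac d4)(9r-\kappa)$ |
| outer vertex | $-\kappa$ |
| leaf that is not a notch | $\kappa$ |

Here $w(v_\sigma)=6,4,2$ for $d=1,2,3$. Over the sides of $v$, the factors $1-d/4$ sum to $3-s(v)=-\nu(v)$. By Lemma 3.2, (3) and (4), the total charge is at most $9|D|-\kappa|C|$, which is negative.

We redistribute it by four rules.

- **R1.** Each neighbor $z$ of a hole gives it $\max\bigl(0,\frac9{16}-\frac15W(z)\bigr)$.
- **R2.** Along each rim edge, the endpoint $u$ of degree at most $3$ in $K^+$ gives the other endpoint in $G$ the amount $g(u)=\max\bigl(\frac1{32},W(u)-\frac{73}{32}\bigr)$.
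- **R3.** An outer vertex whose leaf is not a notch gets $\frac98$ from its leaf, and $\frac9{16}$ from each of $p$ and $q$.
- **R4.** An outer vertex whose leaf is a notch gets $\frac98$ from each of $p$ and $q$, with one exception. If $p$ is a light arm, it gives only $\frac9{16}$. The other $\frac9{16}$ is then given by $q$ if $W(q)\ge5/2$, and otherwise by the copy of $p^*$ adjacent to $i$. The same applies with $p$ and $q$ exchanged.

Call a payment by a copy under R4 a *subsidy through $i$*. It occurs only if $r=4$ and, by Lemma 5.3, $W(i)\ge4$. The notch is diagonal to $p^*$ and adjacent to $i$. So a copy pays at most two subsidies through a straight arm, at most one through a rim edge, and none otherwise.

Each corner faces just one vertex. Under R3 and R4, a vertex therefore pays per corner at most $\frac{27}{16}$ in general, at most $\frac98$ if $W<5/2$, and at most $\frac9{16}$ if it is a light arm.

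### 5.4 Bounding the final charges

**Lemma 5.4.** *Every object other than a copy or an arm ends with nonnegative charge.*

**Proof:** A hole ends with at least $4\cdot\frac9{16}-\kappa=0$. An outer vertex receives $\kappa$. A leaf serves at most two outer vertices.

Unsplit inner vertices of $K$ have $W\ge5/2$, so they pay at most $\frac1{16}$ per hole. The edge from a vertex to a hole lies in two squares. A vertex is adjacent to at most two holes, and to two only if $s=4$. We now go through the types.

- *Isolated, end, bent.* At $W=2$ the charges are $\frac{27}4,3,\frac32$, which is at least $\frac98$ per corner. At $W=\frac52$ they are $\frac{45}4,6,3$, which is at least $\frac{27}{16}$ per corner.
- *Straight.* The charge is $3W-\frac{27}4>0$, and nothing is paid.
- *Convex.* After R2 the charge is at least $4W-\frac{27}4-2g$, which increases with $W$. It equals $\frac{19}{16}$ at $W=2$ and $\frac{45}{16}$ at $W=\frac52$. This covers the one corner.
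- *Degree 3.* After R2 at least $s(W-\frac94)-s(W-\frac{73}{32})=\frac s{32}$ remains. R1 applies only when $s=2$, and costs at most $\frac1{16}$.
- *Degree 4, $s=3$.* The vertex starts at $0$, receives at least $\frac1{16}$, and pays at most $\frac1{16}$.
- *Degree 4, $s=4$.* The vertex starts with at least $\frac14$ and pays at most $\frac18$. ∎

**Lemma 5.5.** *The copy of a $2$-side ends with charge at least $0$, and the copy of a $3$-side with at least $-\frac9{16}$.*

**Proof:** Let $u,u'$ be the neighbors along the two rim edges.

The copy of a $2$-side is adjacent to no hole. After R2 it has at least $\Gamma-\frac{55}{16}$, where
$$\Gamma=4W(v_\sigma)+W(u)+W(u')-\tfrac92r .$$
If $b_\sigma=0$, Lemma 5.2(c) gives $\Gamma\ge4$. If $b_\sigma\ge1$, Lemma 5.2(b) gives
$$\Gamma\ge4r+\left(\tfrac r2+\tfrac32\right)+2-\tfrac92r=\tfrac72>\tfrac{55}{16}.$$
If the copy pays $t\in\{1,2\}$ subsidies, then $r=4$ and $t$ of $u,u'$ have $W\ge4$. So $\Gamma\ge2t+2$, and $\Gamma-\frac{55}{16}\ge\frac9{16}t$.

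The copy of a $3$-side starts with at least $\frac9{16}-\frac r4$. It pays under R1 only if $r=2$, and then at most $\frac{13}{80}$. A subsidy through $u$ is covered by $g(u)\ge\frac{55}{32}$. So for $r\le4$ the copy ends with at least $-\frac7{16}$. For $r\ge5$ we have $W(u),W(u')\ge r/2$, and it ends with at least $\frac34r-4\ge-\frac14$. ∎

**Lemma 5.6.** *An arm and the one or two copies adjacent to it end with total charge at least $\frac9{16}$ per copy.*

**Proof:** Let $u$ be the arm, and put $\mu=D(u)$ and $b=b_\sigma$. The copy starts with $6W(v_\sigma)-\frac{27}4r+\frac{27}{16}$. Rules R1 and R2 involve neither the arm nor the copy.

*Case 1: $u$ is an end.* Its component in $G$ is a single edge, so $6W(v_\sigma)+6W(u)=9(r-b+\mu)$. The joint initial charge is
$$\tfrac94r+9(\mu-b)-\tfrac{117}{16}.$$
From $W(v_\sigma)\ge r$ we get $b\le\mu/2$. If $\mu\ge1$, the charge is at least $\frac{99}{16}$. If $\mu=0$, then $b=0$ and $r=2W(u)\ge4$. The charge is then at least $\frac{63}{16}$ for $r\ge5$, and is $\frac{27}{16}$ for a light arm. The two corners cost at most $\frac{54}{16}$ in general and $\frac{18}{16}$ for a light arm. In each case $\frac9{16}$ remains.

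*Case 2: $u$ is straight and has one split neighbor.* As $v_\sigma$ has degree one, $W(v_\sigma)=\frac34(r-b)+\frac12W(u)$. The joint initial charge is
$$6W(u)-\tfrac94r-\tfrac92b-\tfrac{81}{16}.$$
This is at least $\frac{15}{16}$, by Lemma 5.2(c) if $b=0$ and by Lemma 5.2(b) if $b\ge1$.

If there is a subsidy, then $r=4$ and $W(u)\ge4$. Since $3W(u)\ge\frac32r+\frac92b$, the charge is at least $12-3-\frac{81}{16}=\frac{63}{16}$. This covers two subsidies and leaves more than $\frac9{16}$.

*Case 3: $u$ is straight and has two split neighbors.* Its component is a path with masses $a_1,\mu,a_2$, where $a_t=r_t-b_t$ for $t=1,2$. Put $S=a_1+a_2+4\mu$ and $B=b_1+b_2$. The weighted potentials along the path sum to $9(a_1+\mu+a_2)$, so the joint initial charge is
$$\tfrac94(S-3B)-\tfrac{27}8 .$$
Lemma 5.2(b) gives $4b_1\le a_2+2\mu$ and $4b_2\le a_1+2\mu$. In particular $S\ge4B$.

We claim that $S-3B\ge2$. This is clear for $B\ge2$. For $B=0$ it follows from $a_t=r_t\ge2$. For $B=1$, say $b_1=1$, we have $a_1\ge1$ and $a_2+2\mu\ge4$, so $S\ge5$. Hence the charge is at least $\frac98$, as required.

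If there is a subsidy, then $W(u)\ge4$, that is, $S\ge8+2\mu$. So $S-3B\ge3$ unless $B=2$ and $S=8$. In that exceptional case $\mu=0$, $a_1=4b_2$ and $a_2=4b_1$. Then $r_1,r_2\in\{2,5,8\}$, whereas a subsidy needs $r=4$. The charge is therefore at least $\frac{27}8$. This covers four subsidies and leaves $\frac98$. ∎

### 5.5 Optimal pebbling of the grid: a new bound

A vertex with a $3$-side also has exactly one $1$-side, whose surplus in Lemma 5.6 covers the deficit in Lemma 5.5. With Lemma 5.4, the total charge is nonnegative. This contradicts Section 5.3. So $|N[K]|\le|C(K,D)|\le4|D|$ for every closed pair, and Property 2.1 gives our main result.

**Theorem 5.1.** *Every distribution on $\mathbb Z^2$ satisfies $\mathrm{Cov}_2(D)\le4|D|$. In particular, for all $m$ and $n$,*
$$\pi_2(m,n)\ge mn/4 .$$

*Remark:* The constant $4$ cannot be lowered below $15/4$. Put four pebbles on each point of $(4\mathbb Z)^2$ in a large box. The midpoint of two neighboring piles can hold two pebbles, so every vertex not congruent to $(2,2)$ modulo $4$ is reachable.

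## 6 The value of a single vertex

The *value* of a grid vertex $z$ is $\sum_uD(u)2^{-d(u,z)}$, with $d$ the grid distance. It is shown in [13] that, once two pebbles are added to each boundary vertex of a solvable distribution, all values are at least $4/3$. Conjecture 1 of [13] asserts that under any solvable distribution, every vertex off the boundary has value at least $3/2$.

**Theorem 6.1.** *This conjecture is false. There are solvable distributions under which a vertex arbitrarily far from the boundary has value arbitrarily close to $4/3$.*

**Proof:** Take the grid $[-L,L]\times[-h-1,h]$ with $L,h\ge1$. Let $a=\lceil2^L/9\rceil$, and put $2^{h+2}a$ pebbles on each of its four extreme vertices.

For $2\le y\le h$, the pile at $(L,h)$ can bring $2^{y+2}a\ge2^L$ pebbles to $(L,y)$. For $y=1$ it can bring $8a$, and the pile at $(L,-h-1)$ can bring $a$ more. The same holds on the left. So both ends of any row $y\ge1$ can hold $2^L$ pebbles at once, and any vertex of that row can hold two. By symmetry this is also true of the rows $y\le-2$. The rows $0$ and $-1$ are adjacent to these, so the distribution is solvable.

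The value of the origin is $12a/2^L$. It equals $45/32<3/2$ for $L=7$, and it tends to $4/3$ as $L\to\infty$. ∎

*Note:* Two extra pebbles on each boundary vertex change this value by $o(1)$ as $L,h\to\infty$. So the constant $4/3$ in [13] is best possible.

## 7 Future work and Open problems

The optimal density for ordinary pebbling now lies between $1/4$ and $2/7$, and closing this gap is the main open question. Our argument bounds the covering ratio of *all* distributions. By the remark after Theorem 5.1, no such bound can give a density above $4/15$. A proof of the conjecture of [3] must therefore use the fact that no vertex is left uncovered. As an intermediate step we propose the following.

**Conjecture 1.** *Every distribution on $\mathbb Z^2$ satisfies $\mathrm{Cov}_2(D)\le\frac{15}4|D|$.*

This corresponds to $\kappa=12/5$ in Section 5. The main obstacles there are convex vertices next to a notch, and $3$-sides with $r=4$. It would also be interesting to extend Lemma 3.2 to cube complexes, and so to grids of higher dimension.
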